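\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{es}[teo]{Example}
\newcommand{\DE}{{\mathbb D}_E}
\newcommand{\DM}{{\mathbb D}_M}
\newcommand{\Oe}{\mathscr O^{\operatorname{exp}}}
\newcommand{\Be}{\mathscr B^{\operatorname{exp}}}
\newcommand{\OO}{\mathscr O}
\newcommand{\CC}{\mathscr C}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\GG}{\mathscr G}
\newcommand{\Sw}{\mathscr S}
\newcommand{\LL}{\mathcal L}
\newcommand{\IL}{\mathcal I\!\mathcal L}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\HH}{\mathrm H}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Ext}{Ext}
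\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{The inversion formula for Laplace hyperfunctions with arbitrary closed support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that the sheaf of Laplace hyperfunctions is flabby in every dimension, and use this to extend the inversion formula of Honda and Umeta to all closed subsets of the radial compactification. As an application, we give necessary and sufficient conditions for the vanishing of the Ext groups of an arbitrary system of PDEs with constant coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

H.~Komatsu \cite{Ko2} introduced Laplace hyperfunctions of one variable in order to give a Laplace transform to functions of arbitrary growth. N.~Honda and K.~Umeta \cite{HU1,HU2} constructed the sheaf $\Be$ of Laplace hyperfunctions on the radial compactification $\DM$ of an $n$-dimensional real vector space $M$, and proved that it is soft. Write $B_K=\Gamma_K(\DM;\Be)$. The main theorem of their paper \cite{HU3} is the inversion formula
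\begin{equation}\label{eq:HU}
\LL: B_K\xrightarrow{\ \sim\ }\OO^{\operatorname{inf}-h_K}(\mathrm N^*_{pc}(K)).
\end{equation}
Here $K$ must be convex, equal to the closure of $K\cap M$, and properly contained in a half space. Thus half spaces, the whole space and subsets at infinity are excluded. They deduce that $\Ext^0$ and $\Ext^1$ with values in $B_K$ vanish for a system defined by a regular sequence whose characteristic set does not meet $\mathrm N^*_{pc}(K)$.

The purpose of this paper is to remove all three conditions on $K$. The key is that \emph{$\Be$ is flabby} (Theorem \ref{teo:flabby}). For $n=1$ this follows from \cite[Theorem 5.2]{HU1}; for $n\ge2$ it is, to our knowledge, new. We then show that the Laplace transformation is an isomorphism of sheaves from the Fourier--Sato transform of $\Be$ onto a sheaf $\widetilde\OO$ of holomorphic functions with bounds. In particular,
$$
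B_K\simeq \Hom(\mathbb C_{\widetilde K}^{\wedge},\,\widetilde\OO)\qquad\text{for every closed }K\subset\DM,
$$
where $\widetilde K\subset M\times\mathbb R$ is the cone over $K$ (Theorem \ref{teo:all}). For convex $K$ there is the explicit form
$$
B_K\simeq \HH^d_{Z_K}(T;\,\OO_h),
$$
where $d$ is the dimension of the lineality space of $K$ and $Z_K$ is the tube over the relative interior of the dual of its recession cone (Theorem \ref{teo:convex}). The formula \eqref{eq:HU} belongs to the case $d=0$, and we use it in the proof.

The application to PDEs is strengthened as well. Let $\fD$ be the ring of operators with constant coefficients and $\fM$ any finitely generated $\fD$-module. For convex $K$ with $d=0$, we show that $B_K$ is flat over $\fD$ and decide, for each $k$, exactly when $\Ext^k_\fD(\fM,B_K)$ vanishes. The same criterion holds for Sato's hyperfunctions. For the closure $K$ of any non-empty convex subset of $M$, all the Ext groups vanish if and only if $\Char(\fM)\cap Z_K=\emptyset$. Finally, $\Be(\DM)$ is an injective $\fD$-module. For $0<d<n$ we do not obtain a geometric criterion in each separate degree.

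Several earlier ideas enter. Flabbiness is known for Fourier hyperfunctions and their modified version (T.~Kawai \cite{Ka}, Y.~Saburi \cite{Sa}), but the duality method used there does not directly apply to exponential growth, as explained in \cite{HU2}. We follow B.~Malgrange's reduction to the Laplacian \cite{Ma1} and use a quantitative form of Runge's pushing of poles. Cutting a support into proper cones and adding boundary values is a classical device; see A.~G.~Smirnov \cite{Sm} for its use in another class of generalized functions. The model for Theorem \ref{teo:all} is the work of M.~Kashiwara and P.~Schapira \cite{KS3} and A.~D'Agnolo \cite{DA} on tempered growth, the extra variable being due to D.~Tamarkin \cite{Ta}. For Sato's hyperfunctions, injectivity on convex open sets is due to Komatsu \cite{Ko1}, and well-posedness of hyperbolic systems to Kashiwara and Schapira \cite{KS1}. Systems in distributions supported by a cone are studied in \cite{LP}.

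Section 2 fixes notation and lists the results we quote. Flabbiness is proved in Section 3. Section 4 studies Dolbeault complexes on the dual space. The inversion formula is established in Section 5 and applied to PDEs in Section 6.

\section{Preparations}

\subsection{Closed subsets of the radial compactification}

Fix a Euclidean structure on $M$ and set $E=M\otimes\mathbb C$. We write $\DM=M\sqcup M_\infty$, $\DE=E\sqcup E_\infty$ and $\mathbb D_{E^*}=E^*\sqcup E^*_\infty$ for the radial compactifications, and identify points at infinity with unit vectors. Orientations and volume forms are trivialized by orthonormal coordinates. We identify $\fD=\mathbb C[\partial_{x_1},\dots,\partial_{x_n}]$ with $\mathbb C[\zeta_1,\dots,\zeta_n]$, which acts on functions on $E^*$ by multiplication.

We regard $\DM$ as the set of rays in $M\times\mathbb R_{\ge0}$, where $x\in M$ is the ray through $(x,1)$. For closed $K\subset\DM$, let $\widetilde K$ be the union of the origin and the rays in $K$. Set $G_K=\{x;\,(x,0)\in\widetilde K\}$ and
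$$
T_K=\{\zeta\in E^*;\,\re\langle x,\zeta\rangle>0\ \ (\forall x\in G_K\setminus\{0\})\},\qquad
h_K(\zeta)=\inf_{x\in K\cap M}\re\langle x,\zeta\rangle,
$$
with $\inf\emptyset=+\infty$. The set of directions of $T_K$ is $\mathrm N^*_{pc}(K)$.

We call $K$ \emph{proper} if $T_K\ne\emptyset$, and \emph{convex} if $\widetilde K$ is convex. A convex $K$ either lies in $M_\infty$ or is the closure of the convex set $K\cap M$, whose recession cone is then $G_K$. It is proper if and only if $G_K$ contains no line.

\subsection{Functions with bounds on the dual space}

Give $X=E^*/\mathbb R_+=E^*_\infty\sqcup\{0\}$ the quotient topology, and regard cones in $E^*$ as subsets of $X$. The only open set containing $0$ is $X$, so no sheaf has higher cohomology on $X$. For open $\Omega\subset E^*_\infty$, ``near $\Omega$'' means on the finite part of a neighborhood of $\Omega$ in $\mathbb D_{E^*}$. ``Near $X$'' means on the whole of $E^*$.

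Let $T\subset E^*$ be a non-empty open convex cone. A \emph{weight} on $T$ is a concave positively homogeneous function $h:T\to\mathbb R$, or the constant $+\infty$. A function $f$ defined near an open set $\Omega\subset T$ is \emph{of type $h$} if
$$
\limsup_{\zeta\to p}|\zeta|^{-1}\log|f(\zeta)|\le-h(p)\qquad(p\in\Omega\cap E^*_\infty).
$$
Let $\OO_h(\Omega)$ consist of the holomorphic functions near $\Omega$ of type $h$, and $\CC_h(\Omega)$ of the smooth functions near $\Omega$ all of whose derivatives are of type $h$. Two functions are identified if they agree near $\Omega$. We obtain sheaves $\OO_h\subset\CC_h$ of $\fD$-modules on $T$. On $T\cap E^*_\infty$, the sheaf $\CC_h$ is fine and $\OO_h$ is the sheaf $\OO^{\operatorname{inf}-h}$ of \cite{HU3}. We write $\CC_h^q$ for the $(0,q)$-forms with coefficients in $\CC_h$.

\subsection{Known results}

Let $\QQ$ be the fine sheaf on $\DE$ of smooth functions each of whose derivatives is $O(e^{H|z|})$ on each compact set, with $H$ depending on the derivative and the set. Let $\Oe\subset\QQ$ be the subsheaf of holomorphic functions, and let $\Sw$ denote the Schwartz space. We use the following facts.

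\begin{enumerate}
\item[F1.] The Dolbeault complex $\QQ^{(0,\bullet)}$ is a resolution of $\Oe$ \cite[Section 3]{HU3}. We have $\HH^k(\DE;\Oe)=0$ for $k>0$ \cite[Theorem 3.7]{HU1} and $\RG_{\DM}(\Oe)\simeq\Be[-n]$ \cite[Theorem 3.12]{HU2}.

\item[F2.] If $K$ is closed, convex and proper, and $K\cap M\neq\emptyset$, then $\LL:B_K\to\OO_{h_K}(T_K)$ is a $\fD$-linear bijection, with inverse $\IL$. It is compatible with enlarging $K$. This is \cite[Sections 6 and 8]{HU3}; for compact $K\subset M$ it is the classical Paley--Wiener theorem for hyperfunctions.

\item[F3.] Let $\varphi$ be plurisubharmonic on a pseudoconvex open set in $\mathbb C^n$. Every $\db$-closed $(0,q)$-form in $L^2(e^{-\varphi})$, $q\ge1$, is $\db u$ for some $u\in L^2(e^{-\varphi}(1+|\zeta|^2)^{-2})$ \cite[Theorem 4.4.2]{Ho}.

\item[F4.] Over the ring of polynomials on $\mathbb R^N$, the module $\Sw$ is flat and $\Sw'$ is injective (Malgrange \cite{Ma2}; see also \cite{Bo}).
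\end{enumerate}

Since $\mathbb C[\zeta,\bar\zeta]$ is free over $\fD$, F4 also holds for $\Sw(E^*)$ and $\Sw'(E^*)$ over $\fD$. Let $I=(P_1,\dots,P_r)$ be an ideal of $\fD$. By injectivity, $g\mapsto(P_ig)_i$ has weakly closed range in $(\Sw')^r$, so $I\Sw$ is closed in $\Sw$ by the closed range theorem. Approximation by compactly supported cut-offs then gives
\begin{equation}\label{eq:pure}
\Sw\cap I\,C^\infty(E^*)=I\Sw.
\end{equation}

\section{Flabbiness of the sheaf of Laplace hyperfunctions}

\subsection{Moving supports modulo the Laplacian}

Let $\Delta$ be the Laplacian of $E=\mathbb R^{2n}$, $N$ its Newtonian fundamental solution, and $\|\cdot\|_m$ the $C^m$ norm.

\begin{lem}\label{lem:move}
Let $D\subset E$ be a connected open set, $S\subset D$ compact and $D'\subset D$ open and non-empty. There are compact sets $S_1\subset D$, $S'\subset D'$ and constants $\kappa,C_m>0$ with the following property. For $0<\epsilon\le1$, every smooth $f$ supported in $S$ can be written $f=\Delta u+f'+g$, with smooth $u,g$ supported in $S_1$, smooth $f'$ supported in $S'$, and
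$$
\|g\|_m\le C_m\epsilon\|f\|_0,\qquad \|u\|_m+\|f'\|_m\le C_m\epsilon^{-\kappa}\|f\|_m\qquad(m\ge0).
$$
\end{lem}
\begin{proof}
Take a closed ball $\beta\subset D'$ and a connected open set $D_1\Subset D$ containing $S\cup\beta$. The three balls inequality \cite{KM}, applied along chains of balls, gives $C>0$ and $0<\theta<1$ such that
$$
\sup_S|\phi|\le C\big(\sup_\beta|\phi|\big)^\theta\big(\sup_{D_1}|\phi|\big)^{1-\theta}
\le C\big(\epsilon^{-\kappa}\sup_\beta|\phi|+\epsilon\sup_{D_1}|\phi|\big),\qquad\kappa=\frac{1-\theta}{\theta},
$$
for all $\phi$ harmonic near $\overline{D_1}$. By the Hahn--Banach theorem there are measures $\mu_1$ on $\beta$ and $\mu_2$ on $\overline{D_1}$, of total variation at most $C'\epsilon^{-\kappa}\|f\|_0$ and $C'\epsilon\|f\|_0$, with
$$
\int f\phi=\int\phi\,d\mu_1+\int\phi\,d\mu_2
$$
for all such $\phi$. Let $\varrho$ be a fixed radial mollifier of small radius $r$. Set $f'=\varrho*\mu_1$, $g=\varrho*\mu_2$ and $u=N*(f-f'-g)$. If $\dist(z,D_1)>r$, the mean value property and the identity above for $\phi=N(z-\cdot)$ give $u(z)=0$. So we may take for $S_1$ and $S'$ the closed $r$-neighborhoods of $D_1$ and $\beta$. The estimates follow since $N$ is locally integrable.
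\end{proof}

A \emph{basic neighborhood} of $p\in E$ is an open ball centered at $p$. A basic neighborhood of $p\in E_\infty$ is a set $\{z;\,|z|>R,\ z/|z|\in\omega\}\cup\omega$, where $R>0$ and $\omega$ is an open cap centered at $p$. Fix an invariant metric defining the topology of $\Sw(E)$, and write $|g|_\Sw$ for the distance from $g$ to $0$.

\begin{lem}\label{lem:push}
Let $W$ be a basic neighborhood of $p\in\DE$, let $f\in\Gamma_c(W;\QQ)$, and let $\epsilon>0$. There are $u\in\QQ(\DE\setminus\{p\})$ vanishing outside $W$ and $g\in\Sw$ with $|g|_\Sw\le\epsilon$, such that $f=\Delta u+g$ on $\DE\setminus\{p\}$.
\end{lem}
\begin{proof}
We first show that, for any basic neighborhood $W'\subset W$ of $p$,
\begin{equation}\label{eq:step}
f=\Delta u+f'+g,\qquad u\in\Gamma_c(W;\QQ),\quad f'\in\Gamma_c(W';\QQ),
\end{equation}
with $g\in\Sw$ as small as we please. If $\supp f$ is bounded, this is Lemma \ref{lem:move} with $D=W\cap E$.

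Otherwise $p\in E_\infty$. Let $\omega'\subset\omega$ be the caps of $W'$ and $W$. By a dyadic partition of unity, $f$ is the sum of a term with bounded support and $\sum_{k\ge k_0}f_k(2^{-k}z)$. Here $k_0$ is as large as we like, the $f_k$ are supported in a fixed compact subset of
$$
D=\{z;\,1/4<|z|<4,\ z/|z|\in\omega\},
$$
and $\|f_k\|_m\le C_m\exp(H_m2^k)$. Define $D'$ likewise with $\omega'$, and choose $k_0$ so that $2^kD\subset W$ and $2^kD'\subset W'$ for $k\ge k_0$. Apply Lemma \ref{lem:move} to $f_k$ with the parameter $\tau\exp(-(H_0+1)2^k)$, where $0<\tau<1$. We get $f_k=\Delta u_k+f_k'+g_k$ with
$$
\|g_k\|_m\le C'_m\tau\exp(-2^k),\qquad
\|u_k\|_m+\|f'_k\|_m\le C'_m\tau^{-\kappa}\exp\big((\kappa(H_0+1)+H_m)2^k\big).
$$
Hence $\sum4^ku_k(2^{-k}z)\in\Gamma_c(W;\QQ)$ and $\sum f'_k(2^{-k}z)\in\Gamma_c(W';\QQ)$, while $\sum g_k(2^{-k}z)$ belongs to $\Sw$ and tends to $0$ there as $\tau\to0$. This proves \eqref{eq:step}.

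Now apply \eqref{eq:step} repeatedly along basic neighborhoods $W=W_1\supset W_2\supset\cdots$ shrinking to $p$, with an error smaller than $2^{-l}\epsilon$ at the $l$-th step. The $l$-th function $u$ is supported in $W_l$, so the sum of these functions is locally finite off $p$. The errors sum in $\Sw$, and the remainders $f'$ eventually vanish near any point other than $p$.
\end{proof}

\subsection{A Malgrange type vanishing theorem}

\begin{teo}\label{teo:flabby}
For every open set $V\subset\DE$ we have $\HH^k(V;\Oe)=0$ for $k\ge n$. The sheaf $\Be$ is flabby.
\end{teo}
\begin{proof}
By F1 we may assume that $k=n$ and $F=\DE\setminus V\neq\emptyset$. Fix a metric on $\DE$. For each $m\ge1$, cover $F$ by finitely many basic neighborhoods $W_{m,i}$ of points of $F$, each of diameter less than $1/m$. The family $\{W_{m,i}\}_{m,i}$ is locally finite in $V$. Put $O_m=\bigcup_iW_{m,i}$, and choose $\theta_m\in\QQ(\DE)$ equal to $1$ near $F$ and supported in $O_1\cap\dots\cap O_m$.

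For $f\in\QQ(V)$ we have
$$
f=(1-\theta_1)f+\sum_m(\theta_m-\theta_{m+1})f,
$$
and the $m$-th term of the sum has compact support in $O_m\cap V$. Split it into sections $f_{m,i}\in\Gamma_c(W_{m,i};\QQ)$. Lemma \ref{lem:push} gives $f_{m,i}=\Delta u_{m,i}+g_{m,i}$ on $V$, where $u_{m,i}\in\QQ(V)$ vanishes outside $W_{m,i}$ and $\sum|g_{m,i}|_\Sw<\infty$. Summing, we obtain $f=\Delta u+g$ with $u\in\QQ(V)$ and $g\in\QQ(\DE)$. The form $\Delta u\,d\bar z_1\wedge\dots\wedge d\bar z_n$ is $\db$-exact since $\Delta=4\sum\partial_{\bar z_j}\partial_{z_j}$, and $g\,d\bar z_1\wedge\dots\wedge d\bar z_n$ is $\db$-exact by F1. This proves the first claim.

For closed $K\subset\DM$, F1 now gives
$$
\HH^1_K(\DM;\Be)=\HH^{n+1}_K(\DE;\Oe)=\HH^n(\DE\setminus K;\Oe)=0.
$$
Hence $\Be(\DM)\to\Be(\DM\setminus K)$ is surjective.
\end{proof}

\section{Dolbeault complexes on the dual space}

Throughout this section $h$ is a weight on $T$, and $\Omega\subset T$ is a non-empty open cone.

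\subsection{Uniform bounds}

A \emph{gauge} is a smooth function $\psi>0$ on $E^*$ such that $\psi=o(|\zeta|)$, every derivative of positive order is bounded, and $\log\psi$ is plurisubharmonic. Examples are the functions $\langle\zeta\rangle^a=(1+|\zeta|^2)^{a/2}$ with $0<a<1$. A sum of two gauges is a gauge.

If $\psi_0(t)=o(t)$ is locally bounded on $[0,\infty)$, then $\psi_0(|\zeta|)$ is majorized by a gauge. Indeed, take $t_k\uparrow\infty$ with $\psi_0(t)\le2^{-k}t$ for $t\ge t_k$, and $a_k\in(0,1)$ with $\langle\zeta\rangle^{a_k}\ge|\zeta|/2$ for $|\zeta|\le t_{k+1}$. Then $C+\sum_{k\ge1}2^{1-k}\langle\zeta\rangle^{a_k}$ is such a gauge when $C$ is large.

Let $\delta(\zeta)=\dist(\zeta,E^*\setminus\Omega)$, which is $+\infty$ if $\Omega=X$, and set
$$
\Sigma_j=\{\zeta;\,\delta(\zeta)\ge|\zeta|/j\},\qquad W_\psi=\{\zeta;\,\delta(\zeta)>\psi(\zeta)\}.
$$
The set $W_\psi$ contains the finite part of a neighborhood of $\Omega$, and still does after we remove the points within a fixed distance of its complement. If $\Omega$ is convex, then $W_\psi$ is pseudoconvex: for $\Omega\ne X$, it is a sublevel set of the plurisubharmonic function $\log\psi-\log\delta$ on $\Omega$.

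\begin{lem}\label{lem:bound}
Let $h$ be finite, and let $f_1,\dots,f_r\in\CC_h(\Omega)$ be represented on $W$.
\begin{enumerate}
\item There is a gauge $\psi$ such that $W_\psi\subset W$ and $|\partial^\alpha f_i|\le C_\alpha e^{\psi-h}$ on $W_\psi$ for all $\alpha$ and $i$.
\item If $h=0$, there are a gauge $\psi$ and a smooth function $\chi$ with bounded derivatives, supported in $W$ and equal to $1$ near $\Omega$, such that $\chi f_i\in e^\psi\Sw$ for all $i$.
\end{enumerate}
For continuous functions of type $h$, the first claim holds with $\alpha=0$.
\end{lem}
\begin{proof}
By compactness there are $R_j\uparrow\infty$ such that $\Sigma_j\cap\{|\zeta|\ge R_j\}$ lies in $W$ and $|\partial^\alpha f_i|\le e^{|\zeta|/j-h}$ there for $|\alpha|\le j$. Let $\psi_0(t)=t$ on $[0,R_1)$ and $\psi_0(t)=t/j$ on $[R_j,R_{j+1})$, and take a gauge $\psi\ge\psi_0(|\zeta|)$. A point of $W_\psi$ with $R_j\le|\zeta|<R_{j+1}$ lies in $\Sigma_j$. If $\Omega\ne X$, then $\delta\le|\zeta|$, so $W_\psi$ has no point with $|\zeta|<R_1$. Hence bounded parts of $W_\psi$ are relatively compact in $W\cap\Omega$, and the first claim follows.

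For the second, let $\chi$ be a mollification of the characteristic function of $\{\zeta;\,\dist(\zeta,E^*\setminus W_\psi)>2\}$, and then add $\langle\zeta\rangle^{1/2}$ to $\psi$.
\end{proof}

Let $h$ be finite and $\tilde h$ a mollification of $h$, defined near $T$. A finite concave function is locally Lipschitz, and $h$ is homogeneous. So $\tilde h-h$ and all derivatives of $\tilde h$ of positive order are bounded near each point of $T\cap E^*_\infty$. Therefore
\begin{equation}\label{eq:untwist}
e^{\tilde h}:\CC_h\xrightarrow{\ \sim\ }\CC_0|_T
\end{equation}
is an isomorphism of sheaves of $\fD$-modules. As $e^\psi\Sw\subset\CC_0(X)$, Lemma \ref{lem:bound} shows that \emph{$\CC_h$ is flabby for finite $h$}. The weight $+\infty$ is handled by the next lemma.

\begin{lem}\label{lem:F}
Let $\Omega\ne X$ be convex and $f_1,\dots,f_r\in\CC_\infty(\Omega)$. There is a zero-free $F\in\OO_\infty(\Omega)$ with $f_i\in F\,\CC_0(\Omega)\subset\CC_\infty(\Omega)$ for all $i$.
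\end{lem}
\begin{proof}
Take a complex linear form $\lambda(\zeta)$ with $|\lambda|\le|\zeta|$ and $\re\lambda>0$ on $\Omega$. Choose $r_k\ge1$ with $r_{k+1}\ge2r_k$, so large that $|\partial^\alpha f_i|\le e^{-(k+4)|\zeta|}$ on $\Sigma_k\cap\{|\zeta|\ge r_k\}$ for $|\alpha|\le k$. Put
$$
m(t)=\#\{k;\,r_k\le t\},\qquad s=\sum_{k\ge1}\frac{\lambda}{\lambda+r_k},\qquad F=e^{-\lambda s}.
$$
Since $|\lambda+r_k|\ge\max\{|\lambda|,r_k\}$, we have
$$
|s-m(|\lambda|)|\le\sum_{r_k\le|\lambda|}\frac{r_k}{|\lambda|}+\sum_{r_k>|\lambda|}\frac{|\lambda|}{r_k}\le4.
$$
Hence $F$ is of type $+\infty$ and $|F|^{-1}\le e^{(m(|\zeta|)+4)|\zeta|}$. Taking $k=m(|\zeta|)$, we see that each $(\partial^\alpha f_i)/F$ is bounded near each point of $\Omega$. The derivatives of $\lambda s$ grow polynomially there, by Cauchy's inequalities and $m(t)=O(\log t)$. So $f_i/F\in\CC_0(\Omega)$.
\end{proof}

\subsection{Vanishing and flatness}

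Let $\vartheta$ be the multiple of the formal adjoint of $\db$ for which $\db\vartheta+\vartheta\db=\Delta$. Cut off the fundamental solution to obtain $N_0\in L^1$, supported in the unit ball, such that $\Delta N_0$ is the Dirac measure minus some $\rho\in C_c^\infty$. With $Pu=\vartheta(N_0*u)$, every form $u$ with distribution coefficients satisfies
\begin{equation}\label{eq:homotopy}
u=\rho*u+\db Pu+P\db u.
\end{equation}
The operators $P$ and $\rho*$ move supports by at most $1$ and preserve $\CC_h^\bullet$.

\begin{teo}\label{teo:B}
Let $\Omega$ be convex, and assume that $\Omega\ne X$ or that $h$ is finite.
\begin{enumerate}
\item The sequence $0\to\OO_h(\Omega)\to\CC^0_h(\Omega)\xrightarrow{\db}\cdots\xrightarrow{\db}\CC^n_h(\Omega)\to0$ is exact.
\item The $\fD$-module $\OO_h(\Omega)$ is flat.
\item If $h$ is finite and $\Omega\ne X$, then $\OO_h(\Omega)/\OO_\infty(\Omega)$ is flat.
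\end{enumerate}
In particular, $\HH^k(\Omega;\OO_h)=0$ for $k>0$, for every weight and every convex $\Omega$.
\end{teo}
\begin{proof}
1. By Lemma \ref{lem:F} we may assume that $h$ is finite. Let $f\in\CC_h^q(\Omega)$ be $\db$-closed, $q\ge1$, and take $\psi$ as in Lemma \ref{lem:bound}, with $\db f=0$ on $W_\psi$. By F3 on $W_\psi$ with
$$
\varphi=2\psi-2h+(n+1)\log(1+|\zeta|^2),
$$
we can solve $\db u=f$. The $L^2$ estimate and the Cauchy--Schwarz inequality show that every derivative of $\rho*u$ is of type $h$. By \eqref{eq:homotopy}, $\rho*u+Pf\in\CC_h^{q-1}(\Omega)$ is again a solution near $\Omega$.

2. The kernel of a surjection between flat modules is flat. So by the first claim it suffices to prove that $\CC_h(\Omega)$ is flat, that is, that every relation $\sum P_if_i=0$ in it is generated by polynomial relations among the $P_i\in\fD$. By \eqref{eq:untwist} and Lemma \ref{lem:F} we may assume that $h=0$. Apply Lemma \ref{lem:bound} to a set $W$ on which the relation holds. The functions $\chi f_i\in e^\psi\Sw$ satisfy the same relation on $E^*$, and $e^\psi\Sw\simeq\Sw$ is flat by F4. Since $\chi=1$ near $\Omega$, the claim follows.

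3. By the first claim, the quotient has a finite right resolution by direct sums of copies of $\CC_h(\Omega)/\CC_\infty(\Omega)$. As $\CC_h(\Omega)$ is flat, it suffices to prove
$$
\CC_\infty(\Omega)\cap I\CC_h(\Omega)\subset I\CC_\infty(\Omega)
$$
for every ideal $I$. Write an element of the left side as $Ff$ with $f\in\CC_0(\Omega)$, by Lemma \ref{lem:F}. Then $f\in I\,C^\infty(W)$ for some $W$. Lemma \ref{lem:bound} and \eqref{eq:pure} give $e^{-\psi}\chi f\in I\Sw$, whence $Ff\in FI\CC_0(\Omega)\subset I\CC_\infty(\Omega)$.

The last statement is trivial for $\Omega=X$. Otherwise it follows from the first claim, since $\CC_h$ is fine and convex cones form a basis of the topology.
\end{proof}

\subsection{A complex of injective modules}

\begin{prop}\label{prop:inj}
Let $h$ be finite and $Z\subset T$ a closed cone. Then $\RG_Z(T;\OO_h)$ is represented by a complex of injective $\fD$-modules in degrees $0,\dots,n$.
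\end{prop}
\begin{proof}
Since $\CC_h^\bullet$ is a flabby resolution of $\OO_h$, the complex $\Gamma_Z(T;\CC_h^\bullet)$ represents $\RG_Z(T;\OO_h)$. Let $\GG_h$ be the module of distributions near $T$ which vanish near $T\setminus Z$ and are finite sums of derivatives of continuous functions of type $h$, modulo those vanishing near $T$. The operator $P$ preserves $\GG_h^\bullet$, and $\rho*$ maps it into $\Gamma_Z(T;\CC_h^\bullet)$. By \eqref{eq:homotopy}, the two complexes are quasi-isomorphic. By the Leibniz rule, $e^{\tilde h}$ maps $\GG_h$ isomorphically onto $\GG_0$. It remains to verify Baer's criterion for $\GG_0$.

Let $g_1,\dots,g_r\in\GG_0$ satisfy the relations among $P_1,\dots,P_r\in\fD$; these are finitely generated. As in Lemma \ref{lem:bound}, we find $\chi$ and $\psi$ such that the $\chi g_i$ belong to $e^\psi\Sw'$ and satisfy the relations on $E^*$. By F4 there is $g\in e^\psi\Sw'$ with $P_ig=\chi g_i$. Take a smooth $\chi'$ with bounded derivatives, equal to $1$ on a neighborhood of $\bigcup_i\supp\chi g_i$ and supported within bounded distance of this set. Then $\chi'g$ vanishes near $T\setminus Z$, and it belongs to $\GG_0$ by the structure theorem for tempered distributions. Finally $P_i\chi'g=\chi g_i$, which equals $g_i$ near $T$.
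\end{proof}

\section{Laplace inversion formula}

\subsection{Proper convex sets}

\begin{prop}\label{prop:proper}
For every proper closed convex $K\subset\DM$, the map $\LL:B_K\to\OO_{h_K}(T_K)$ is an isomorphism.
\end{prop}
\begin{proof}
By F2 we may assume that $K\subset M_\infty$. If $K=\emptyset$, both sides vanish by Liouville's theorem. Otherwise take $v\in G_K\setminus\{0\}$. Then $K$ is the decreasing intersection of the sets $K_t=\overline{tv+G_K}$, $t>0$. We have $T_{K_t}=T_K$, and $h_{K_t}=t\re\langle v,\zeta\rangle>0$ there. By F2, $\LL$ maps $B_K=\bigcap_tB_{K_t}$ bijectively onto $\bigcap_t\OO_{h_{K_t}}(T_K)=\OO_\infty(T_K)$.
\end{proof}

\begin{oss}
In this form the formula fails for every proper closed $K$ that is not convex. Indeed, $\OO_{h_K}(T_K)$ depends only on the convex hull of $K$, while every point of $\DM$ supports a non-zero section, by the proposition and Lemma \ref{lem:F}. Beyond the proposition, the right side therefore has to change.
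\end{oss}

\subsection{Arbitrary convex sets}\label{subsec:convex}

Let $K\subset\DM$ be closed and convex. Set $L=G_K\cap(-G_K)$ and $d=\dim L$. We have an orthogonal decomposition $\widetilde K=L\oplus\widetilde{K'}$, where $K'$ is closed, convex and proper, possibly empty. Put
$$
T=T_{K'},\qquad h=h_{K'},\qquad Z_K=\{\zeta\in T;\,\re\zeta|_L=0\}.
$$
Thus $Z_K$ is the set of $\zeta$ whose real part lies in the relative interior of the dual cone of $G_K$.

Fix vectors $e_0,\dots,e_d$ spanning $L$ with sum zero. For $I\subsetneq\{0,\dots,d\}$, define a proper closed convex set $K_I$ and an open convex cone $T_I$ by
$$
\widetilde{K_I}=\Big(\sum_{i\in I}\mathbb R_{\ge0}e_i\Big)\oplus\widetilde{K'},\qquad
T_I=\{\zeta\in T;\,\re\langle e_i,\zeta\rangle>0\ \ (i\in I)\}.
$$
Write $\hat\jmath=\{0,\dots,d\}\setminus\{j\}$. For $d\ge1$, the cones $T_{\{i\}}$ cover $T\setminus Z_K$, and the intersection of all $d+1$ of them is empty. By Theorem \ref{teo:B} and Leray's theorem, $\RG_{Z_K}(T;\OO_h)$ is represented by the relative \v{C}ech complex
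\begin{equation}\label{eq:cech}
0\to\OO_h(T)\to\bigoplus_{|I|=1}\OO_h(T_I)\to\cdots\to\bigoplus_{|I|=d}\OO_h(T_I)\to0.
\end{equation}
This is also true, trivially, for $d=0$. The boundary value $b_j(f)\in\HH^d_{Z_K}(T;\OO_h)$ of $f\in\OO_h(T_{\hat\jmath})$ is defined as $(-1)^j$ times its \v{C}ech class.

\begin{teo}\label{teo:convex}
Let $K\subset\DM$ be any closed convex set. Then $\HH^k_{Z_K}(T;\OO_h)=0$ for $k\ne d$. Every $u\in B_K$ is a sum $u_0+\dots+u_d$ with $u_j\in B_{K_{\hat\jmath}}$, and
$$
\LL:B_K\longrightarrow\HH^d_{Z_K}(T;\OO_h),\qquad u\longmapsto\sum_jb_j(\LL u_j)
$$
is a well-defined isomorphism of $\fD$-modules. Its inverse is $\sum_jb_j(f_j)\mapsto\sum_j\IL(f_j)$.
\end{teo}
\begin{proof}
The cones $\sum_{i\in I}\mathbb R_{\ge0}e_i$ form a complete simplicial fan in $L$. Hence the sets $K_{\hat\jmath}$ cover $K$, and $\bigcap_{j\notin I}K_{\hat\jmath}=K_I$. This closed covering gives the exact sequence of sheaves
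$$
0\to\mathbb C_K\to\bigoplus_{|I|=d}\mathbb C_{K_I}\to\cdots\to\bigoplus_{|I|=1}\mathbb C_{K_I}\to\mathbb C_{K'}\to0.
$$
By Theorem \ref{teo:flabby}, $\mathbf R\Hom(\mathbb C_S,\Be)=B_S$ for every closed $S$. So
\begin{equation}\label{eq:MV}
0\to B_{K'}\to\bigoplus_{|I|=1}B_{K_I}\to\cdots\to\bigoplus_{|I|=d}B_{K_I}\to B_K\to0
\end{equation}
is exact, the last map being the sum.

We have $T_{K_I}=T_I$ and $h_{K_I}=h$ on $T_I$. Proposition \ref{prop:proper} therefore gives isomorphisms $\LL:B_{K_I}\to\OO_h(T_I)$, which turn inclusions into restrictions. Multiply the $I$-th one by the sign of the permutation that lists first the complement of $I$ and then $I$, each in increasing order. For $I=\hat\jmath$ this sign is $(-1)^j$. The resulting maps identify \eqref{eq:MV}, with the term $B_K$ removed, with \eqref{eq:cech}, up to an overall sign in each differential. All the claims follow.
\end{proof}

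\begin{es}
For $K=\DM$ we obtain $\Be(\DM)\simeq\HH^n_{\sqrt{-1}M^*}(X;\OO_0)$. Thus every Laplace hyperfunction on $\DM$ has a Laplace transform, which is a sum of boundary values along $\sqrt{-1}M^*$.
\end{es}

\subsection{Arbitrary closed sets}

Let $i:\DM\to S^n$ be the inclusion of the closed hemisphere. Let $q$ be the projection of $(M\times\mathbb R)\setminus\{0\}$ onto $S^n$, and $j$ its inclusion into $M\times\mathbb R$. We regard $\Be$ as the conic object
$$
\widetilde{\mathscr B}=\mathbf Rj_*\,q^{-1}i_*\Be
$$
on $M\times\mathbb R$. Recall that the Fourier--Sato transformation $\mathscr F\mapsto\mathscr F^\wedge$ is an equivalence of the derived categories of conic sheaves. For an open convex cone $U\subset M^*\times\mathbb R$ with dual cone $U^\circ$, it satisfies, compatibly with restrictions,
\begin{equation}\label{eq:FS}
\RG(U;\mathscr F^\wedge)\simeq\RG_{U^\circ}(M\times\mathbb R;\mathscr F)
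\end{equation}
\cite[Theorem 3.7.9 and Proposition 3.7.12]{KS2}. For such a non-empty $U$, put
$$
T_U=\{\zeta;\,(\re\zeta,t)\in U\text{ for some }t\},\qquad h_U(\zeta)=\sup\{-t;\,(\re\zeta,t)\in U\}.
$$
Then $h_U$ is a weight on $T_U$. Let $\widetilde\OO$ be the conic sheaf on $M^*\times\mathbb R$ associated with $U\mapsto\OO_{h_U}(T_U)$.

\begin{teo}\label{teo:all}
The Laplace transformation defines an isomorphism $\widetilde{\mathscr B}^\wedge\simeq\widetilde\OO$, and $\RG(U;\widetilde\OO)\simeq\OO_{h_U}(T_U)$ for every $U$ as above. For every closed set $K\subset\DM$ it induces a $\fD$-linear isomorphism
$$
B_K\simeq\mathbf R\Hom(\mathbb C_{\widetilde K}^\wedge,\,\widetilde\OO).
$$
In particular, the right side is concentrated in degree $0$.
\end{teo}
\begin{proof}
Let $C\ni0$ be a closed cone in $M\times\mathbb R$, and $[C]$ the set of its rays belonging to $\DM$. Since $q$ is a trivial $\mathbb R_+$-bundle and $\Be$ is flabby,
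\begin{equation}\label{eq:cone}
\RG_C(M\times\mathbb R;\widetilde{\mathscr B})\simeq\RG_{[C]}(\DM;\Be)\simeq B_{[C]}.
\end{equation}
For $U$ as above, $S=[U^\circ]$ is closed, convex and proper. The cone $\widetilde S$ is the dual of the open convex cone
$$
U+\mathbb R_{\ge0}(0,1)=\{(\xi,t);\,\xi\in T_U\cap M^*,\ t>-h_U(\xi)\}.
$$
By biduality this open cone consists of the linear forms that are positive on $\widetilde S\setminus\{0\}$, that is, of the $(\xi,t)$ with $\xi\in T_S\cap M^*$ and $t>-h_S(\xi)$. Hence $T_S=T_U$, and $h_S=h_U$ there. By \eqref{eq:FS}, \eqref{eq:cone} and Proposition \ref{prop:proper},
$$
\RG(U;\widetilde{\mathscr B}^\wedge)\simeq B_S\simeq\OO_{h_U}(T_U),
$$
compatibly with restrictions in $U$. The stalks of a conic object are computed on such cones $U$, so the first two claims follow. For the last one, apply \eqref{eq:cone} to $C=\widetilde K$ and use that the Fourier--Sato transformation is an equivalence.
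\end{proof}

\section{Application to PDE with constant coefficients}

For a finitely generated $\fD$-module $\fN$, set
$$
\Char(\fN)=\{\zeta\in E^*;\,\sigma(Q)(\zeta)=0\ \ (\forall Q\in\Ann\fN\setminus\{0\})\}\subset X,
$$
where $\sigma(Q)$ is the principal symbol. It contains $0$ if and only if $\fN\ne0$. We use two standard facts.

\begin{enumerate}
\item[(a)] Let $\mathfrak F_\bullet$ be a finite free resolution of $\fN$. The complexes $\mathfrak F_\bullet\otimes_\fD\OO_h$ and $\Hom_\fD(\mathfrak F_\bullet,\OO_h)$ are exact outside $\Char(\fN)$. Indeed, an element $Q\in\Ann\fN$ is homotopic to zero on $\mathfrak F_\bullet$, and it acts invertibly on the stalk of $\OO_h$ at $p$ if $\sigma(Q)(p)\ne0$.

\item[(b)] If $p\in\Char(\fN)\cap E^*_\infty$, then $\supp\fN$ contains an irreducible algebraic curve $\Lambda$ with a holomorphic branch $\gamma(t)=t^{-m}(p+O(t))$, where $m\ge1$ and $0<|t|\ll1$. This holds because $p$ defines a point at infinity of the projective closure of $\supp\fN$.
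\end{enumerate}

Note also that $e^{-\langle a,\zeta\rangle}\in\OO_{h_K}(T_K)$ for proper convex $K$ and $a\in K\cap M$.

\subsection{Proper convex supports}

Let $\mathscr B_M=\Be|_M$ be the sheaf of Sato's hyperfunctions.

\begin{teo}\label{teo:flat}
Let $K\subset\DM$ be a non-empty proper closed convex set. Let $B$ be either $B_K$ or, if $K\cap M\ne\emptyset$, the module $\Gamma_{K\cap M}(M;\mathscr B_M)$. Then $B$ is flat over $\fD$. For every finitely generated $\fM$ and every $k$, we have $\Ext^k_\fD(\fM,B)\simeq\Ext^k_\fD(\fM,\fD)\otimes_\fD B$, and
$$
\Ext^k_\fD(\fM,B)=0\iff\Char\big(\Ext^k_\fD(\fM,\fD)\big)\cap T_K=\emptyset.
$$
\end{teo}
\begin{proof}
Write $T=T_K$ and $h=h_K$. By flabbiness and Proposition \ref{prop:proper},
$$
\Gamma_{K\cap M}(M;\mathscr B_M)\simeq B_K/B_{K\cap M_\infty}\simeq\OO_h(T)/\OO_\infty(T),
$$
where $\OO_\infty(T)=0$ if $T=X$. So $B$ is flat by Theorem \ref{teo:B}, and the formula for $\Ext^k$ follows. It remains to show, for finitely generated $\fN$, that $\fN\otimes B=0$ if and only if $\Char(\fN)\cap T=\emptyset$.

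Suppose that $\Char(\fN)\cap T=\emptyset$. By (a) and Theorem \ref{teo:B}, $\mathfrak F_\bullet\otimes\OO_h$ is a bounded exact complex of acyclic sheaves on $T$. Taking sections gives $\fN\otimes\OO_h(T)=0$, and so $\fN\otimes B=0$.

Conversely, let $\fN\ne0$, $\fN\otimes B=0$ and $I=\Ann\fN$. As $\fD/I$ embeds in a finite direct sum of copies of $\fN$, flatness gives $B=IB$. If $T=X$ this is impossible, because $e^{-\langle a,\zeta\rangle}$ does not vanish on $\supp\fN$. Let $T\ne X$, suppose that $p\in\Char(\fN)\cap T$, and take $\gamma$ as in (b). Every element of $I\OO_h(T)$ vanishes at $\gamma(t)$ for small $t>0$. For $B=B_K$, this contradicts the existence of a zero-free element of $\OO_h(T)$, namely $e^{-\langle a,\zeta\rangle}$ or the function $F$ of Lemma \ref{lem:F}. For the other module, $e^{-\langle a,\zeta\rangle}$ would agree along $\gamma$ with a function of type $+\infty$, which is also impossible.
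\end{proof}

\begin{es}
Let $\fM=\fD/(P_1,\dots,P_\ell)$ for a regular sequence, as in \cite[Section 9]{HU3}. Then $\Ext^k_\fD(\fM,\fD)$ is $\fM$ for $k=\ell$ and zero otherwise. So $\Ext^k_\fD(\fM,B_K)=0$ for all $k\neq\ell$, with no assumption on the characteristic set. If $K$ meets $M_\infty$, the assumption made in \cite{HU3} is equivalent to the vanishing of the remaining group $\Ext^\ell_\fD(\fM,B_K)$.
\end{es}

\subsection{Arbitrary convex supports}

\begin{teo}\label{teo:pde}
Let $K$ be the closure in $\DM$ of a non-empty convex subset of $M$, and let $d$ and $Z_K$ be as in Subsection \ref{subsec:convex}. Let $\fM$ be a finitely generated $\fD$-module.
\begin{enumerate}
\item $\Ext^k_\fD(\fM,B_K)=0$ for $k>n-d$.
\item $\Ext^k_\fD(\fM,B_K)=0$ for all $k$ if and only if $\Char(\fM)\cap Z_K=\emptyset$.
\end{enumerate}
\end{teo}
\begin{proof}
Write $Z=Z_K$. Theorem \ref{teo:convex} says that $B_K\simeq\RG_Z(T;\OO_h)[d]$, and here $h$ is finite. The first claim follows from Proposition \ref{prop:inj}. If $\Char(\fM)\cap Z=\emptyset$, then by (a) the complex $\mathbf R\Hom_\fD(\fM,\OO_h)$ vanishes on a neighborhood of $Z$. Hence $\mathbf R\Hom_\fD(\fM,B_K)=0$.

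Conversely, assume that $\mathbf R\Hom_\fD(\fM,B_K)=0$ and that $p\in\Char(\fM)\cap Z$. By the theorem of Hopkins and Neeman \cite{Ne}, every perfect complex supported in $\supp\fM$ lies in the thick subcategory generated by $\fM$. Apply this to $\mathbf R\Hom_\fD(\fN,\fD)$, where $\fN$ is finitely generated and $\supp\fN\subset\supp\fM$. We get $\fN\otimes^{\mathbf L}B_K=0$. The stalks of $\OO_h$ are flat by Theorem \ref{teo:B}, so this means
\begin{equation}\label{eq:zero}
\RG_Z(T;\mathscr F)=0,\qquad\mathscr F=\fN\otimes_\fD\OO_h.
\end{equation}
We choose a cyclic $\fN$ contradicting \eqref{eq:zero}. Fix $a\in K'\cap M$, and let $s$ be the section of $\mathscr F$ defined by $e^{-\langle a,\zeta\rangle}$.

If $T=X$, let $\fN$ be the residue field of a point of $\supp\fM$. Then $s$ is a non-zero section supported in $\{0\}\subset Z$, a contradiction.

If $T\ne X$, take $\Lambda$ and $\gamma$ for $\fM$ and $p$ as in (b), and let $\fN$ be the coordinate ring of $\Lambda$. The set $\Char(\fN)\cap E^*_\infty$ is a finite union of circles. As $T$ is convex and $0\notin T$, each circle meets $T$ in an open arc, possibly empty. So $\mathscr F$ is supported on finitely many disjoint arcs. Let $J\subset\{e^{\sqrt{-1}\theta}p;\,\theta\in\mathbb R\}$ be the one through $p$. By \eqref{eq:zero},
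$$
\RG_{Z\cap J}(J;\mathscr F|_J)=0.
$$
Since $\re p|_L=0$ and $-p\notin T$, the set $Z\cap J$ is either $J$ or $\{p\}$.

A germ of $\mathscr F$ at $p$ pulls back under $\gamma$ to a holomorphic function on a small sector around the positive $t$-axis. The pull-back of $s$ has no zeros, so $s|_J\neq0$. This excludes $Z\cap J=J$. If $Z\cap J=\{p\}$, the section on $J\setminus\{p\}$ equal to $s$ on one side of $p$ and to $0$ on the other must extend across $p$. The pull-back of the extension vanishes on one open subset of the sector and has no zeros on another. This contradicts the identity theorem and completes the proof.
\end{proof}

Taking $K=\DM$ in the first claim, we obtain the theorem of Ehrenpreis and Malgrange for Laplace hyperfunctions.

\begin{cor}
The $\fD$-module $\Be(\DM)$ is injective. That is, a system $P(\partial)u=f$ with constant coefficients is solvable in Laplace hyperfunctions on $\DM$ if and only if $f$ satisfies the algebraic compatibility conditions.
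\end{cor}

\end{document}
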